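# Reconstruction and classification of spherical functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a spherical functor between smooth varieties is determined by its twist, provided that its cotwist is standard and its codimension is at least two. This gives necessary and sufficient criteria for two such twists to satisfy a braid relation of any length. We classify the spherical functors between smooth projective varieties without $K$-trivial curves, such as Fano or canonically polarised ones: they all come from divisors and double covers. Finally, every autoequivalence is the twist of a spherical functor with a smooth and proper source, but the source usually cannot be taken to be a variety. On some K3 surfaces the twists whose source is a variety, together with the standard autoequivalences, generate a subgroup of infinite index.

## 1. Introduction

Fix an algebraically closed field $k$ of characteristic zero, and write $D(X)$ for the bounded derived category of a smooth variety $X$. Seidel and Thomas [ST] attached to each spherical object of $D(X)$ an autoequivalence modelled on a Dehn twist. Families of such objects were studied in [Hor], [Sze] and [KT], and the general theory is due to Anno and Logvinenko. For a Fourier–Mukai functor $S\colon D(Z)\to D(X)$ with left and right adjoints $L$ and $R$, they define the *twist* $T$ and the *cotwist* $F$ by exact triangles
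$$SR\to \mathrm{Id}\to T,\qquad F\to \mathrm{Id}\to RS .$$

**Theorem** ([AL17, Theorem 5.1]). *Consider four conditions: $T$ is an equivalence; $F$ is an equivalence; the natural map $LT[-1]\to R$ is an isomorphism; the natural map $R\to FL[1]$ is an isomorphism. Any two of them imply the others.*

When these hold, $S$ is called *spherical*. The same paper gives sufficient criteria for two twists to commute or to braid [AL17, Theorems 6.1, 6.2].

These results pass from functors to their twists. For Dehn twists on a surface one can also go back: the twist determines the curve, and relations between twists determine how the curves meet. Analogues for spherical objects are in [Kea], [BK] and [NV]. For arbitrary spherical functors nothing of the kind can hold, because Segal [Seg] showed that every autoequivalence is a spherical twist in a tautological way. He proposed recovering $S$ from the map $\mathrm{Id}\to T$, but this fails too, by an example of Christ (see [Chr] and the erratum in [Seg]).

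Our first result is that reconstruction does work for a class of functors containing the usual geometric examples.

**Definition 1.1.** An autoequivalence of $D(Z)$ is *standard of degree $m$* if it is $g_*(M\otimes -)[-m]$ for an automorphism $g$ and a line bundle $M$. A spherical functor is *$d$-spherical* if its cotwist is standard of degree $d+1$.

A spherical object on an $n$-fold is $n$-spherical. The $\mathbb P^1$-fibrations of [Sze] and [KT] give $2$-spherical functors, and Addington's functor from a K3 surface to its Hilbert square [Add] is also $2$-spherical. If $Z$ and $X$ are projective and $S\ne0$, then necessarily $d=\dim X-\dim Z$.

**Theorem 1.2** (see Theorem 3.3). *Let $S_i\colon D(Z_i)\to D(X)$ be $d_i$-spherical with $d_i\ge2$, for $i=1,2$. Then $T_1\simeq T_2$ if and only if $S_2\simeq S_1\Psi$ for an equivalence $\Psi\colon D(Z_2)\to D(Z_1)$.*

For $d_i\geq 1$ the same holds if one also remembers the map $T_i^{-1}\to \mathrm{Id}$. Both bounds are sharp. This turns relations between twists into statements about the functors.

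**Theorem 1.3** (see Theorems 4.1 and 4.2). *Let $S_1,S_2$ be as in Theorem 1.2.*

1. *$T_1T_2\simeq T_2T_1$ if and only if $T_2S_1\simeq S_1\Psi$ for an equivalence $\Psi$.*
2. *$T_1T_2T_1\simeq T_2T_1T_2$ if and only if $T_1T_2S_1\simeq S_2\Psi$ for an equivalence $\Psi$. In particular, this relation forces $D(Z_1)\simeq D(Z_2)$.*
3. *Suppose that the thick subcategories generated by the two images meet only in $0$. Then the twists commute if and only if $R_1S_2=0$, and they braid if and only if $R_1S_2$ is an equivalence.*

In the situation of (3), the criteria of [AL17] are therefore necessary as well as sufficient.

Next we ask which spherical functors exist. Call a smooth projective variety $X$ *$K$-free* if $K_X\cdot C\neq0$ for every irreducible curve $C\subset X$. This holds whenever $\omega_X$ or $\omega_X^{-1}$ is ample. Bondal and Orlov [BO] showed that all equivalences between varieties with ample or anti-ample canonical bundle are the obvious ones. We prove the counterpart for spherical functors.

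**Theorem 1.4** (see Theorem 5.4). *Up to shifts and tensoring by line bundles, every nonzero spherical functor between $K$-free varieties is $f_*$ or $f^*$, where $f$ is the embedding of a smooth divisor or a finite morphism of degree two.*

These are the functors from which the Calabi–Yau and residual categories of [Kuz] and [KP] are usually built. Among $K$-free varieties there are no others.

Finally, Segal suggests looking for a small source for a given autoequivalence [Seg, §1]. We show what can and cannot be expected.

**Theorem 1.5** (see Section 6).

1. *Every autoequivalence of a smooth and proper DG-category is the twist of a spherical functor from a smooth and proper DG-category.*
2. *The twist of a spherical functor between smooth complex projective varieties has zero entropy, and its eigenvalues on cohomology are $\pm1$.*
3. *For a K3 surface $X$ of Picard rank one and degree $2n$, the quotient of $\operatorname{Aut}D(X)$ by all such twists and all standard autoequivalences surjects onto $\pi_1(X_0^+(n))$, where $X_0^+(n)$ is the Fricke modular curve.*

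These results fall short of describing $\operatorname{Aut}D(X)$ for Calabi–Yau $X$, the problem which motivates the subject. We also do not decide whether the criteria of [AL17] are necessary when the two thick subcategories overlap. In that case parts (1) and (2) of Theorem 1.3 still apply.

The paper is arranged as follows. Section 2 fixes conventions. Section 3 proves the reconstruction theorem, and Section 4 deduces the braiding criteria. Section 5 contains the classification, and Section 6 treats the sources of a given twist.

## 2. Preliminaries

### 2.1. Kernels

Varieties are smooth, connected and quasi-projective. A *functor* $D(Z)\to D(X)$ means a Fourier–Mukai kernel in $D(Z\times X)$ whose support is proper over both factors. Morphisms, isomorphisms and cones of functors are those of kernels. Such functors are closed under composition and have both adjoints, with units and counits defined on kernels [AL12], [AL17, §5.2]. In particular, for any variety $Y$, composing with $L,S,R$ gives adjoint operations on functors out of $D(Y)$.

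For a functor $\Theta$ let $\deg\Theta\subset\mathbb Z$ be the set of degrees in which its kernel has nonzero cohomology sheaves. We use three elementary facts.

- For an exact triangle $\Theta'\to\Theta\to\Theta''$ we have $\deg\Theta\subset\deg\Theta'\cup\deg\Theta''$.
- Composing on either side with a standard autoequivalence of degree $m$ translates $\deg\Theta$ by $m$.
- For each functor $E$ there is a constant $c$ such that $\deg(E\Theta)\subset\deg\Theta+[-c,c]$ for all $\Theta$. This holds because the kernel of $E$ is perfect and pushforward has finite cohomological dimension.

### 2.2. Spherical functors

Let $S\colon D(Z)\to D(X)$ be spherical. By [AL17, §5.1] there are exact triangles
$$SR\to\mathrm{Id}\xrightarrow{\ \eta\ }T,\qquad T^{-1}\xrightarrow{\ \theta\ }\mathrm{Id}\to SL,\qquad F\xrightarrow{\ \varepsilon\ }\mathrm{Id}\to RS. \tag{2.1}$$
The unit $S\to SLS$ is a split monomorphism, so $\theta S=0$. From $R\simeq LT[-1]\simeq FL[1]$ and the right adjoints of these functors we get
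$$TS\simeq SF[2],\qquad RT\simeq FR[2]. \tag{2.2}$$

If $\Phi$ and $\Psi$ are equivalences, then $\Phi S\Psi$ is spherical with twist $\Phi T\Phi^{-1}$ and cotwist $\Psi^{-1}F\Psi$.

The functor $R$ is spherical as well. Indeed, its dual twist and dual cotwist are $F$ and $T$, so its twist and cotwist are $F^{-1}$ and $T^{-1}$ by [AL17, Prop. 5.3].

Now suppose that $Z$ and $X$ are projective, and put $d=\dim X-\dim Z$. We write $\omega_X$ also for the functor $\omega_X\otimes-$. Serre duality gives $R\simeq\omega_ZL\,\omega_X^{-1}[-d]$. Compare this with $R\simeq FL[1]$, pass to right adjoints, and use that equivalences commute with Serre functors. This yields the well-known identities
$$SF\simeq\omega_X^{-1}S\,\omega_Z[-1-d],\qquad TS\simeq\omega_X^{-1}S\,\omega_Z[1-d]. \tag{2.3}$$
Comparing degrees in (2.3) gives:

**Lemma 2.1.** *Let $S\neq0$ be a spherical functor between projective varieties, and let $d=\dim X-\dim Z$. If $F$ is standard, it has degree $d+1$. If $T$ is standard, it has degree $d-1$.*

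## 3. Reconstruction from the twist

### 3.1. Degree estimates

**Lemma 3.1.** *Let $S\colon D(Z)\to D(X)$ be $d$-spherical with $d\ge1$.*

1. *There is a constant $c$ such that for every functor $\Theta\colon D(Y)\to D(Z)$*
$$\deg(S\Theta)\subset\deg\Theta+[-c,c],\qquad \deg\Theta\subset\deg(S\Theta)+[-c,c].$$
*In particular, $S\Theta=0$ implies $\Theta=0$.*
2. *If $\Theta$ is an endofunctor of $D(Z)$ with $S\Theta\simeq S$, then $\Theta\simeq\mathrm{Id}$.*

*Proof.* (1) Only the second inclusion needs proof. Consider the composition
$$F^N\to F^{N-1}\to\dots\to\mathrm{Id}$$
of the maps $F^j\varepsilon$. It is a class in $\operatorname{Ext}^{N(d+1)}$ between two sheaves on $Z\times Z$, so it vanishes once $N(d+1)>2\dim Z$. Fix such an $N$. The cone $\mathrm{Id}\oplus F^N[1]$ of this composition is an iterated extension of the functors $F^jRS$ with $0\le j<N$. Hence
$$\deg\Theta\subset\bigcup_{0\le j<N}\deg(F^jR\circ S\Theta).$$
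The claim follows from the third fact of §2.1, applied to the functors $F^jR$.

(2) Write $F=\gamma[-d-1]$ with $\gamma$ standard of degree $0$. Note that $\Theta\neq0$, since $S\ne0$. Let $p$ and $q$ be the least and greatest elements of $\deg\Theta$. Since $d\ge1$, the long exact sequence of the triangle
$$\Theta\to RS\Theta\to\gamma\Theta[-d]$$
shows that the least and greatest elements of $\deg(RS\Theta)$ are $p$ and $q+d$, and that $\mathcal H^p(RS\Theta)\simeq\mathcal H^p(\Theta)$.

Apply this both to $\Theta$ and to $\mathrm{Id}$. As $RS\Theta\simeq RS$, we get $p=q=0$ and $\mathcal H^0(\Theta)\simeq\mathcal O_\Delta$. ∎

### 3.2. Factorisation

The next proposition is the key step. We approximate the required factorisation up to an unwanted direct summand, and move that summand into very negative degrees until it can be truncated away. The idea of such a truncation goes back to [Orl97].

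**Proposition 3.2.** *Let $S\colon D(Z)\to D(X)$ be $d$-spherical with $d\ge1$, with twist $T$. Let $E\colon D(Y)\to D(X)$ be $e$-spherical with $e\ge0$. Suppose that $TE\simeq E\,\Xi$, where $\Xi$ is standard of degree $r\ge0$. If $r=0$, suppose also that $\theta E\colon T^{-1}E\to E$ is zero. Then $E\simeq S\Theta$ for some $\Theta\colon D(Y)\to D(Z)$.*

*Proof.* **Step 1.** Let $E^R$ be the right adjoint of $E$. We have $T^{-n}E\simeq E\,\Xi^{-n}$, so
$$\operatorname{Hom}\big(T^{-n}E[2n-2],E\big)\simeq\operatorname{Hom}\big(\Xi^{-n}[2n-2],E^RE\big).$$
The kernel of $\Xi^{-n}[2n-2]$ is a sheaf placed in degree $2-n(r+2)$. On the other hand $\deg(E^RE)\subset\{0,e\}$. Therefore
$$\operatorname{Hom}\big(T^{-n}E[2n-2],E\big)=0\quad\text{for } n\ge2, \text{ and also for } n=1 \text{ if } r>0. \tag{3.1}$$
In particular, $\theta E=0$ in all cases.

**Step 2.** Put $W_n=T^{-n}E[2n-1]$. We construct functors $\Theta_n$, for $n\ge1$, with
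$$S\Theta_n\simeq E\oplus W_n. \tag{3.2}$$
Take $\Theta_1=LE$. Then (3.2) holds by the second triangle of (2.1), because $\theta E=0$.

Given $\Theta_n$, let $\iota\colon W_n\to S\Theta_n$ be the inclusion of the summand, and let $\iota^\sharp\colon LW_n\to\Theta_n$ be its adjoint. Set $\Theta_{n+1}=\operatorname{Cone}(\iota^\sharp)$. The map $\iota$ factors as
$$W_n\xrightarrow{\ \text{unit}\ }SLW_n\xrightarrow{\ S\iota^\sharp\ }S\Theta_n .$$
The cones of the unit, of $\iota$ and of $S\iota^\sharp$ are $T^{-1}W_n[1]$, $E$ and $S\Theta_{n+1}$ respectively. The octahedral axiom gives an exact triangle
$$T^{-n-1}E[2n]\to E\to S\Theta_{n+1}.$$
Its first map vanishes by (3.1). Thus $S\Theta_{n+1}\simeq E\oplus W_{n+1}$.

**Step 3.** Choose $a\le b$ with $\deg E\subset[a,b]$. Then $W_n$ lies in degrees $\le b_n$, where $b_n=b+1-n(r+2)$. Let $c$ be the constant of Lemma 3.1, and fix $n$ with $b_n+2c<a-2c$.

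By (3.2) and Lemma 3.1, every element of $\deg\Theta_n$ is either $\ge a-c$ or $\le b_n+c$. Truncating the kernel of $\Theta_n$ gives a triangle $\Theta'\to\Theta_n\to\Theta$, with $\Theta'$ in degrees $\le b_n+c$ and $\Theta$ in degrees $\ge a-c$. Apply $S$ to obtain
$$S\Theta'\to E\oplus W_n\to S\Theta .$$
Here $S\Theta'$ lies in degrees $<a-2c$, and $S\Theta$ lies in degrees $\ge a-2c$. So this is the truncation triangle of $E\oplus W_n$ at $a-2c$, and
$$S\Theta\simeq\tau_{\ge a-2c}(E\oplus W_n)\simeq E. \qquad ∎$$

### 3.3. The reconstruction theorem

**Theorem 3.3.** *Let $S_i\colon D(Z_i)\to D(X)$ be $d_i$-spherical, for $i=1,2$. Assume one of the following:*

1. *$d_1,d_2\ge2$ and $T_1\simeq T_2$;*
2. *$d_1,d_2\ge1$ and there is an isomorphism $T_1^{-1}\simeq T_2^{-1}$ which identifies $\theta_1$ with $\theta_2$.*

*Then $S_2\simeq S_1\Psi$ for an equivalence $\Psi\colon D(Z_2)\to D(Z_1)$, unique up to isomorphism.*

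*Proof.* By (2.2) we have $T_1S_2\simeq T_2S_2\simeq S_2F_2[2]$, and $F_2[2]$ is standard of degree $d_2-1$. In case (1) this degree is positive. In case (2) it is non-negative, and $\theta_1S_2=0$ because $\theta_2S_2=0$. In both cases Proposition 3.2 gives $S_2\simeq S_1\Psi$ for some functor $\Psi$.

By symmetry $S_1\simeq S_2\Psi'$ for some $\Psi'$. Hence $S_1\simeq S_1\Psi\Psi'$ and $S_2\simeq S_2\Psi'\Psi$. By Lemma 3.1(2), $\Psi$ and $\Psi'$ are mutually inverse. This applies to every possible choice of $\Psi$, so $\Psi$ is unique. ∎

The converse is the conjugation formula of §2.2, so Theorem 1.2 follows.

**Corollary 3.4.** *Let $S$ be $d$-spherical with $d\ge2$. An autoequivalence $\Phi$ of $D(X)$ commutes with $T$ if and only if $\Phi S\simeq S\Psi$ for some $\Psi\in\operatorname{Aut}D(Z)$. The assignment $\Phi\mapsto\Psi$ is a homomorphism from the centraliser of $T$ to $\operatorname{Aut}D(Z)$.*

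*Proof.* Apply Theorem 3.3 to $S$ and $\Phi S$. Multiplicativity follows from the uniqueness of $\Psi$. ∎

**Example 3.5.** Both bounds in Theorem 3.3 are sharp.

For a smooth divisor $i\colon Z\hookrightarrow X$ the functor $i_*$ is $1$-spherical, with twist $\mathcal O(Z)\otimes-$. So all smooth plane quartics give the same twist on $\mathbb P^2$. The map $\theta$ is the equation of the curve.

For a double cover $\pi\colon Z\to X$ with $\pi_*\mathcal O_Z=\mathcal O_X\oplus N^{-1}$, the functor $\pi_*$ is $0$-spherical, with twist $N\otimes-[1]$ and with $\theta=0$. So all curves of genus two give the same pair $(T,\theta)$ on $\mathbb P^1$.

## 4. Braiding criteria

Throughout this section $S_i\colon D(Z_i)\to D(X)$ is $d_i$-spherical with $d_i\ge2$, for $i=1,2$.

### 4.1. Relations of arbitrary length

**Theorem 4.1.** *Let $m\ge2$, and let $W=\cdots T_2T_1T_2$ be the alternating product with $m-1$ factors ending in $T_2$. Put $j=1$ if $m$ is even and $j=2$ if $m$ is odd. Then*
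$$\underbrace{T_1T_2T_1\cdots}_{m}\simeq\underbrace{T_2T_1T_2\cdots}_{m}$$
*if and only if $WS_1\simeq S_j\Psi$ for an equivalence $\Psi\colon D(Z_1)\to D(Z_j)$.*

*Proof.* The relation says that $WT_1W^{-1}\simeq T_j$. The left-hand side is the twist of the $d_1$-spherical functor $WS_1$. Apply Theorem 1.2. ∎

### 4.2. Independent functors

Call $S_1$ and $S_2$ *independent* if the thick subcategories of $D(X)$ generated by their images have no nonzero object in common. We use below that the left adjoint of $R_2S_1$ is
$$L_1S_2\simeq F_1^{-1}R_1S_2[-1]. \tag{4.1}$$
Thus $R_1S_2$ is zero, or an equivalence, exactly when $R_2S_1$ is.

**Theorem 4.2.** *Let $S_1$ and $S_2$ be independent.*

1. *$T_1T_2\simeq T_2T_1$ if and only if $R_1S_2=0$.*
2. *$T_1T_2T_1\simeq T_2T_1T_2$ if and only if $R_1S_2$ is an equivalence.*

*Proof.* We start with an observation. Suppose that $S_1Q$ sits in an exact triangle with two functors of the form $S_2\Theta$ and $S_2\Theta'$. By independence, $S_1Q$ kills every skyscraper sheaf, so its kernel is zero. Then $Q=0$ by Lemma 3.1.

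(1) If $R_1S_2=0$, then $T_1S_2\simeq S_2$ and the twists commute. Conversely, if they commute, then $T_1S_2\simeq S_2\Psi$ by Corollary 3.4. This gives a triangle $S_1R_1S_2\to S_2\to S_2\Psi$. By the observation, $R_1S_2=0$.

(2) Suppose that $R_1S_2$ is an equivalence. The functors which enter the criterion of [AL17, Theorem 6.2] are
$$O_i=F_i\operatorname{Cone}(L_iS_jR_jS_i\to\mathrm{Id}),\qquad\{i,j\}=\{1,2\},$$
where the map is the counit for the equivalence $R_jS_i$. So $O_1=O_2=0$. That criterion asks for an isomorphism $S_1O_1R_1\simeq S_2O_2R_2$ compatible with certain maps out of these two functors. It holds trivially, and the twists braid.

Conversely, suppose that the twists braid. By Theorem 4.1, $T_1T_2S_1\simeq S_2\Psi$. Let
$$a=\eta_2S_1\colon S_1\to T_2S_1,$$
let $b\colon\mathrm{Id}\to R_1T_2S_1$ be its adjoint, and put $Q=\operatorname{Cone}(b)$. The map $a$ factors as
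$$S_1\xrightarrow{\ S_1b\ }S_1R_1T_2S_1\xrightarrow{\ \text{counit}\ }T_2S_1 .$$
The cone of $a$ is $S_2R_2S_1[1]$, and the cone of the counit is $T_1T_2S_1$. So the octahedral axiom gives a triangle
$$S_1Q\to S_2R_2S_1[1]\to S_2\Psi .$$
By the observation, $Q=0$.

On the other hand, $b$ is the composition of the unit $\mathrm{Id}\to R_1S_1$ with $R_1a$. This gives a triangle
$$F_1[1]\to Q\to R_1S_2R_2S_1[1].$$
Hence $(R_1S_2)(R_2S_1)\simeq F_1[1]$. By symmetry, $(R_2S_1)(R_1S_2)\simeq F_2[1]$. Both composites are equivalences, so $R_1S_2$ is an equivalence. ∎

## 5. Spherical functors between $K$-free varieties

In this section all varieties are projective.

### 5.1. Images of points

The three lemmas below adapt the point-object method of [BO]; see also [Huy, Chapters 3–5].

**Lemma 5.1.** *Let $X$ be $K$-free, let $E\colon D(Z)\to D(X)$ be a functor, and let $g$ be an automorphism of $Z$. Suppose that $E(\mathcal O_{gz})\simeq\omega_X^{-1}\otimes E(\mathcal O_z)$ for all closed points $z$. Then every $E(\mathcal O_z)$ has finite support.*

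*Proof.* Suppose that the support of $E(\mathcal O_z)$ contains an irreducible curve, and let $\nu\colon C\to X$ be its normalisation. The complexes $R\Gamma(C,\nu^*E(\mathcal O_w))$, for $w\in Z$, are the derived fibres of one perfect complex on $Z$. So the total dimension of their cohomology is bounded independently of $w$.

Since $C$ is a smooth curve, $\nu^*E(\mathcal O_z)$ is the direct sum of its shifted cohomology sheaves. It is supported on all of $C$, so one of these sheaves, say $H$, has positive rank. Taking $w=g^nz$, we see that
$$\chi(H\otimes\nu^*\omega_X^{-n})=\chi(H)-n\operatorname{rk}(H)\deg\nu^*\omega_X$$
is bounded in $n$. Hence $\deg\nu^*\omega_X=0$, a contradiction. ∎

For a complex $G$ with finite support, let $\ell(G)$ be the total length of its cohomology sheaves.

**Lemma 5.2.** *Let $E\colon D(Z)\to D(X)$ be a functor such that every $E(\mathcal O_z)$ has finite support and no negative self-extensions.*

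1. *There is an integer $a(E)$ with $\ell(EG)=a(E)\,\ell(G)$ for all $G$ with finite support.*
2. *If $\operatorname{End}(E(\mathcal O_z))=k$ for some $z$, then $a(E)=1$.*
3. *If $a(E)=1$, then $E\simeq f_*(N\otimes-)[j]$ for a morphism $f\colon Z\to X$, a line bundle $N$ and an integer $j$.*

*Proof.* Let $G\ne0$ be a complex supported at one point, with lowest and highest cohomology in degrees $p$ and $q$. There is a nonzero map $\mathcal H^q(G)\to\mathcal H^p(G)$ factoring through the residue field. It induces a nonzero map $G\to G[p-q]$. So if $G$ has no negative self-extensions, it is a shifted sheaf. If moreover $\operatorname{End}(G)=k$, this map is invertible and $\ell(G)=1$. This reduces (2) to (1).

Let $P$ be the kernel of $E$, and let $(z,x)$ be a closed point of its support. By the above, the stalk at $x$ of the derived fibre $E(\mathcal O_z)$ is concentrated in one degree. Apply Nakayama's lemma successively to a regular system of parameters at $z$. It shows that the stalk $P_{(z,x)}$ is concentrated in that same degree, and that the parameters form a regular sequence on it. So near $(z,x)$ the kernel $P$ is a shifted sheaf, flat over $Z$.

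Decomposing along the connected components of the support, we get $P=\bigoplus P_\alpha[j_\alpha]$. Each $P_\alpha$ is a sheaf flat over $Z$, with support finite over $Z$. It defines an exact functor on coherent sheaves, which multiplies lengths by the rank of the vector bundle $\pi_{Z*}P_\alpha$. The sum of these ranks is $a(E)$. This proves (1).

If $a(E)=1$, there is a single summand, and its pushforward $N$ to $Z$ is a line bundle. The structure sheaf of its support is then an $\mathcal O_Z$-subalgebra of $\mathcal{E}nd(N)=\mathcal O_Z$. So the support maps isomorphically to $Z$ and is the graph of a morphism. This proves (3). ∎

**Lemma 5.3.** *If $X$ is $K$-free, every autoequivalence of $D(X)$ is standard.*

*Proof.* An autoequivalence $\Phi$ commutes with $\omega_X$, so Lemma 5.1 applies with $g=\mathrm{id}$. By Lemma 5.2, $\Phi\simeq f_*(N\otimes-)[j]$. The same holds for $\Phi^{-1}$, so $f$ is invertible. ∎

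By Lemmas 5.3 and 2.1, every nonzero spherical functor with a $K$-free source is $d$-spherical, with $d=\dim X-\dim Z$.

### 5.2. The classification

**Theorem 5.4.** *Let $Z$ and $X$ be $K$-free. A nonzero functor $S\colon D(Z)\to D(X)$ is spherical if and only if it has one of the forms*
$$f_*(N\otimes-)[j]\quad\text{with } f\colon Z\to X,\qquad\qquad N\otimes f^*(-)[j]\quad\text{with } f\colon X\to Z,$$
*where $N$ is a line bundle, $j\in\mathbb Z$, and $f$ is the embedding of a divisor or a finite morphism of degree two.*

*Proof.* These functors are known to be spherical; see [Add, §1.2] and [Kuz].

Conversely, let $S\neq0$ be spherical and put $d=\dim X-\dim Z$. The functor $R$ is spherical, and the list in the theorem is closed under taking adjoints. So we may assume $d\ge0$.

We have $F\simeq g_*(M\otimes-)[-d-1]$ for some $g$ and $M$. Put $P_z=S(\mathcal O_z)$. By (2.3), $P_{gz}\simeq\omega_X^{-1}\otimes P_z$. So each $P_z$ has finite support by Lemma 5.1. The triangle
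$$\mathcal O_z\to RS(\mathcal O_z)\to\mathcal O_{gz}[-d] \tag{5.1}$$
gives exact sequences
$$\operatorname{Ext}^{i-1-d}(\mathcal O_w,\mathcal O_{gz})\to\operatorname{Ext}^i(\mathcal O_w,\mathcal O_z)\xrightarrow{\,S\,}\operatorname{Ext}^i(P_w,P_z)\to\operatorname{Ext}^{i-d}(\mathcal O_w,\mathcal O_{gz}). \tag{5.2}$$
In particular, $P_z$ has no negative self-extensions, and Lemma 5.2 applies to $S$.

*The case $d\ge1$.* By (5.2) with $i=0$ we have $\operatorname{End}(P_z)=k$, and $\operatorname{Hom}(P_w,P_z)=0$ for $w\ne z$. So $S\simeq f_*(N\otimes-)[j]$ with $f$ injective on points.

Now take $i=1$ and $w=z$. The middle map of (5.2) is the differential of $f$ at $z$. It is injective, so $f$ is a closed embedding. Its cokernel has dimension $d$ and embeds into $\operatorname{Ext}^{1-d}(\mathcal O_z,\mathcal O_{gz})$. This group vanishes for $d\ge2$. Hence $d=1$, and $f$ embeds $Z$ as a divisor.

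*The case $d=0$.* The preceding discussion applies to $R$ too, so both $a(S)$ and $a(R)$ are defined. By (5.1),
$$a(R)\,a(S)=\ell(RS(\mathcal O_z))=2 .$$
After interchanging $S$ and $R$ if necessary, we have $a(S)=1$ and $a(R)=2$. Then $S\simeq f_*(N\otimes-)[j]$ and $R\simeq N^{-1}\otimes f^!(-)[-j]$.

The support of $R(\mathcal O_x)$ is $f^{-1}(x)$, so $f$ is finite. A finite morphism between smooth varieties of the same dimension is flat. Its degree is therefore $\ell(R(\mathcal O_x))=2$. ∎

Some hypothesis on $K$-trivial curves is needed: a $(-2)$-curve on a surface $X$ gives a spherical functor $D(\mathrm{pt})\to D(X)$ which is not on the list.

### 5.3. When only one side is $K$-free

**Proposition 5.5.** *Let $X$ be $K$-free, let $Z$ be any smooth projective variety, and let $S\colon D(Z)\to D(X)$ be a nonzero spherical functor. Then $\dim Z\ge\dim X-1$. If equality holds, then $T\simeq\mathcal O(D)\otimes-$ for a nonzero effective divisor $D$.*

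*Proof.* Assume $d=\dim X-\dim Z\ge1$. We first show that $R$ is not faithful, by an argument of Olander [Ola].

Call a morphism in $D(Z)$ a *ghost* if it is zero on all cohomology sheaves. A composition of more than $\dim Z$ ghosts is zero [Ola].

Choose an open set $U\subset X$ over which all cohomology sheaves of the kernel of $R$ are flat, and a point $x\in U$. Each functor $G\mapsto\mathcal H^i(RG)$ is exact on finite length sheaves supported in $U$. Hence $R$ takes every class in $\operatorname{Ext}^1(\mathcal O_x,\mathcal O_x)$ to a ghost. The product of a basis of this space is nonzero in $\operatorname{Ext}^{\dim X}(\mathcal O_x,\mathcal O_x)$. Its image under $R$ is a composition of $\dim X>\dim Z$ ghosts, so it vanishes. Thus $R$ is not faithful.

It follows that the counit $SR\to\mathrm{Id}$ is not split, so $\eta\ne0$. By Lemmas 5.3 and 2.1, the kernel of $T$ is a line bundle on the graph of an automorphism, placed in degree $d-1$. A nonzero map to it from $\mathcal O_\Delta$ exists only if $d=1$ and the graph is the diagonal. Then $\eta$ is a nonzero section of a line bundle. It is not invertible, because $S\ne0$ implies $SR\neq0$. ∎

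For $K$-free sources the commutation criterion needs no independence hypothesis, and takes the same form as for Dehn twists.

**Theorem 5.6.** *Let $X$ be any smooth projective variety. Let $S_i\colon D(Z_i)\to D(X)$, for $i=1,2$, be nonzero spherical functors, with $Z_i$ $K$-free and $\dim Z_i\le\dim X-2$. Then $T_1$ and $T_2$ commute if and only if either $R_1S_2=0$, or $S_2\simeq S_1\Psi$ for an equivalence $\Psi$.*

*Proof.* Either condition clearly suffices. Conversely, suppose that the twists commute and that $R_1S_2\ne0$. Each $S_i$ is $d_i$-spherical with $d_i\ge2$. By Corollary 3.4 and Lemma 5.3, $T_1S_2\simeq S_2\,\Xi$ with $\Xi$ standard. By (2.2),
$$R_1S_2\,\Xi\simeq R_1T_1S_2\simeq F_1R_1S_2[2].$$
Since $R_1S_2\neq0$, comparing degrees shows that $\Xi$ has degree $d_1-1>0$. Proposition 3.2 gives $S_2\simeq S_1\Psi$.

By (4.1) we also have $R_2S_1\ne0$, so likewise $S_1\simeq S_2\Psi'$. By Lemma 3.1(2), $\Psi$ is an equivalence. ∎

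## 6. Sources of a given twist

### 6.1. Smooth and proper sources

Here functors are given by DG-bimodules, as in [AL17]. Segal's model for the source of a twist is the total space of a line bundle [Seg, §2.1]. We compactify it to a noncommutative $\mathbb P^1$-bundle. For $\mathcal B=k$ this is a graded Kronecker quiver, as used in [KS].

**Theorem 6.1.** *Let $\mathcal B$ be a smooth and proper DG-algebra, and let $\Phi$ be an invertible $\mathcal B$-bimodule. There are a smooth and proper DG-algebra $\mathcal A$ and a spherical functor $S\colon D(\mathcal A)\to D(\mathcal B)$ with twist $\Phi$.*

*Proof.* Let $M$ be an h-projective model of $\Phi^{-1}[2]$, and write $ME$ for $E\otimes_{\mathcal B}M$. Let $\mathcal A$ be the triangular DG-algebra gluing two copies of $\mathcal B$ along the bimodule $\mathcal B\oplus M$. This bimodule is perfect, so $\mathcal A$ is smooth and proper [Orl16, §3].

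An $\mathcal A$-module is a quadruple
$$\mathbf E=(E_1,\ E_2,\ u\colon E_1\to E_2,\ v\colon ME_1\to E_2).$$
The complex $\operatorname{RHom}(\mathbf E,\mathbf E')$ is the fibre of the map
$$\operatorname{RHom}(E_1,E_1')\oplus\operatorname{RHom}(E_2,E_2')\to\operatorname{RHom}(E_1,E_2')\oplus\operatorname{RHom}(ME_1,E_2'),$$
$$(f_1,f_2)\mapsto(u'f_1-f_2u,\ v'Mf_1-f_2v).$$

Define $S(\mathbf E)=\operatorname{Cone}(u)$ and $J(E)=(E,ME,0,\mathrm{id})$. Both are given by bimodules with finite-dimensional cohomology, which are perfect on each side by smoothness.

For $\mathbf E=JE$, the second term of the source above cancels the second term of the target. For $\mathbf E'=JE$, the first term of the source cancels it, since $M$ is invertible. We obtain
$$\operatorname{RHom}(JE,\mathbf E')\simeq\operatorname{RHom}(E[1],S\mathbf E'),\qquad\operatorname{RHom}(\mathbf E,JE)\simeq\operatorname{RHom}(S\mathbf E,ME).$$
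So $L\simeq J[-1]$ and $R\simeq JM^{-1}$.

Now $SJ\simeq M\oplus\mathrm{Id}[1]$ as bimodules. Follow the identity of $JE$ through the two isomorphisms. The unit $E[1]\to SJE$ is the inclusion of the second summand, and the counit $SJE\to ME$ is the projection to the first. Hence $T\simeq M^{-1}[2]\simeq\Phi$, which is an equivalence.

Moreover, at the object $ME$ the map $T[-1]\to SR$ is identified with the unit $E[1]\to SL(E[1])$. So the natural map $LT[-1]\to LSR\to R$ is an isomorphism, by a triangle identity for $L\dashv S$. Two of the four conditions hold, and $S$ is spherical by [AL17, Theorem 5.1]. ∎

If $\mathcal B$ enhances $D(X)$ for a smooth projective $X$, then Orlov's gluing theorem [Orl16, §4] realises the perfect $\mathcal A$-modules as an admissible subcategory of $D(Y)$, for some smooth projective $Y$. We now show that in general the source cannot be the whole derived category of a variety.

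### 6.2. Geometric sources

Let $k=\mathbb C$. The filtration of the powers of a twist used below also appears in the entropy computations of [Ouc] and [Kim].

**Theorem 6.2.** *Let $S\colon D(Z)\to D(X)$ be any spherical functor between smooth projective varieties.*

1. *For all $E,E'\in D(X)$, the total dimension of $\operatorname{Ext}^*(E,T^nE')$ is bounded by a polynomial in $n\ge0$. In particular, the categorical entropy $h_0(T)$ is zero.*
2. *Every eigenvalue of $T$ on $H^*(X,\mathbb C)$ is $1$ or $-1$.*

*Proof.* Let $P$ be the kernel of $S$ and put $d=\dim X-\dim Z$. Since $T$ commutes with $\omega_X$, iterating (2.3) gives
$$T^jS\simeq\omega_X^{-j}S\,\omega_Z^j[j(1-d)]. \tag{6.1}$$

(1) The functor $T^n$ is an iterated extension of $\mathrm{Id}$ and the functors $T^jSR[1]$ with $0\le j<n$. By (6.1), up to a shift,
$$\operatorname{RHom}(E,T^jSRE')\simeq R\Gamma\big(Z\times X,\ P\otimes(RE'\boxtimes E^\vee)\otimes(\omega_Z\boxtimes\omega_X^{-1})^{j}\big).$$
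The cohomology of a fixed bounded complex, twisted by powers of any line bundle, grows at most polynomially [Laz, §1.2]. This proves the bound. The entropy is the exponential growth rate of these dimensions when $E=E'$ is a generator [DHKK, Theorem 2.6], so it vanishes.

(2) Let $s,r,t$ be the maps induced on cohomology by $S,R,T$, and put $\sigma=(-1)^{1-d}$. The operator $U(\varphi)=e^{-K_X}\circ\varphi\circ e^{K_Z}$ on $\operatorname{Hom}(H^*(Z),H^*(X))$ is unipotent. By (6.1), $(\sigma t)^js=U^j(s)$ for all $j\ge0$. Hence
$$(\sigma t-1)^Ns=(U-1)^N(s)=0$$
for large $N$. Since $1-t=sr$, we get $(\sigma t-1)^N(1-t)=0$. ∎

Let $\Gamma_0^+(n)\subset\mathrm{PSL}_2(\mathbb R)$ be the Fricke group, generated by $\Gamma_0(n)$ and $\tau\mapsto-1/(n\tau)$. Let $X_0^+(n)$ be the corresponding compact Riemann surface.

**Corollary 6.3.** *Let $X$ be a K3 surface with $\operatorname{Pic}X=\mathbb ZH$ and $H^2=2n$. Let $\mathcal N\subset\operatorname{Aut}D(X)$ be the normal subgroup generated by*

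- *the standard autoequivalences of $X$ and of all its Fourier–Mukai partners, and*
- *the twists of all spherical functors $D(Z)\to D(X)$, with $Z$ smooth and projective.*

*Then $\operatorname{Aut}D(X)/\mathcal N$ surjects onto $\pi_1(X_0^+(n))$.*

*Proof.* The algebraic Mukai lattice of $X$ has signature $(2,1)$. The action on it defines a homomorphism $\operatorname{Aut}D(X)\to\mathrm{PSL}_2(\mathbb R)$ whose image is $\Gamma_0^+(n)$ [Kaw, Prop. 2.8]; see also [BB].

An autoequivalence with hyperbolic image has a real eigenvalue of absolute value greater than $1$ on this lattice, and it fixes no nonzero isotropic vector up to sign. Theorem 6.2(2) excludes the first property for the twists. A standard autoequivalence of a partner fixes the isotropic class of a point up to sign, which excludes the second.

So each generator of $\mathcal N$ maps to a trivial, elliptic or parabolic element. All such elements lie in the kernel of the natural surjection $\Gamma_0^+(n)\to\pi_1(X_0^+(n))$. ∎

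The curve $X_0^+(37)$ has genus one, and the genus of $X_0^+(n)$ is unbounded. So $\mathcal N$ has infinite index for K3 surfaces of Picard rank one and degree $74$, and the quotients surject onto surface groups of arbitrarily large genus as the degree varies.
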